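# Root-n inference for all law-invariant convex risk measures under a sharp local condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when an arbitrary law-invariant convex risk measure can be estimated at rate $\sqrt n$. We construct one explicit estimator that attains this rate under an integrability condition on a single optimal distortion in the Kusuoka representation. The plug-in estimator need not even be consistent under this condition. If the support of the distribution is an interval, the estimator is efficient whenever the risk functional is pathwise differentiable, and a variant gives asymptotically exact confidence intervals without differentiability. The condition is sharp among all estimators. For regular tails and influence function $\psi$, finiteness of $\mathbb E[\psi^2]$ is always necessary for locally uniform root-$n$ estimation, and finiteness of $\mathbb E[\psi^2\log^\gamma(2+|\psi|)]$ is sufficient for all risk measures if and only if $\gamma>1$.

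## 1 Introduction

Suppose that the profit and loss $X$ of a position has an unknown distribution function $F_0$, and that its risk $\rho(X)=\mathcal R_\rho(F_0)$ has to be inferred from $n$ independent observations. If $\rho$ is law-invariant and convex, it has a Kusuoka representation
$$\mathcal R_\rho(F)=\sup_g\{\mathcal R_g(F)-\beta(g)\}\tag{1.1}$$
in terms of distortion functionals $\mathcal R_g$ and a penalty $\beta$. Call $g$ *optimal* if it attains the supremum at $F_0$. First-order reasoning suggests that only the optimal $g$ matters, so that the risk should be estimable at rate $\sqrt n$ as soon as the influence function $\psi_g$ of $\mathcal R_g$ has finite variance. Guigues, Krätschmer and Shapiro [GKS] derive the corresponding limit law heuristically, and prove it for representations with finitely many quantile levels. For a single distortion with regular weights, Mason and Shorack [MS] show that a finite, positive variance is necessary and sufficient for a root-$n$ normal limit. Other structured families are treated in [DPR, Kr].

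For general risk measures the known limit theorems require much more. Krätschmer, Schied and Zähle [KSZ], continuing [BK, BZ, PW], prove quasi-Hadamard differentiability of coherent risk functionals and deduce the limit law of the plug-in estimator $\mathcal R_\rho(\widehat F_n)$. They need a piecewise smooth $F_0$ and an integrability condition on the envelope of *all* distortions in (1.1). These hypotheses already exclude the mean-semideviation of order two with normal data (Example 2.5). For the plug-in estimator some condition on non-optimal distortions is unavoidable: it can be inconsistent although the unique optimal distortion is that of the expected loss (Example 2.6). The worst-case bounds in [BT, Ka] also depend on global properties of $\rho$. The improved estimator of [BE] is specific to expected shortfall.

Our goal is to decide how far the first-order reasoning is correct when all estimators are admitted. Suppose that the loss tail is regular, as for normal, lognormal, Student or Pareto losses, and that the gains have slightly more than two moments. Then the answer is as follows.

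- **(A)** For every $\rho$, root-$n$ estimation locally uniformly around $F_0$ requires an optimal $g$ with $\mathbb E[\psi_g^2]<\infty$.
- **(B)** For every $\rho$, such estimation is possible if some optimal $g$ satisfies $\mathbb E[\psi_g^2\log^\gamma(2+|\psi_g|)]<\infty$ for some $\gamma>1$.
- **(C)** For $\gamma=1$ there is a coherent $\rho$ for which no estimator is root-$n$ consistent, even pointwise, on the distributions that satisfy the moment condition.

The estimator in (B) is simple. Keep the largest observation, and multiply the spacing $X_{k+1:n}-X_{k:n}$ between consecutive order statistics by
$$\Big(1-2\lambda\sqrt{k^{-1}\log\log(n/k)}\Big)^+,\qquad 1\le k<n/e.$$
Leave the other spacings unchanged. Let $T_n(\lambda)$ be the plug-in estimate computed from this *tapered* sample, and put
$$T_n:=2T_n(1)-T_n(2).\tag{1.2}$$
This takes two evaluations of $\rho$ and no knowledge of (1.1). Our general results on $T_n$ need no density, no regularity of the tail and no growth condition on $\rho$. They rest on a quasi-Hadamard expansion of the tapered functional, which holds even when $\mathcal R_\rho$ itself has no such expansion.

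Several ideas are borrowed. Tapering penalizes each $g$ by a bound on its sampling error, in the spirit of variance penalization [MP] and precision-corrected bounds [CLR]. Formula (1.2) is a Richardson extrapolation, or generalized jackknife [SGO]. Sample splitting at non-unique maximizers appears in [LL], and Student statistics over batches in [IM]. That a finite information bound can be unattainable was discovered in other models by Ritov and Bickel [RB]. Our proof of (C) uses a random coding argument of the type introduced by Wyner [W].

Section 2 contains the expansion (Theorem 2.3) and illustrates its assumptions. Section 3.1 treats the limit law and efficiency of $T_n$, Section 3.2 confidence intervals, and Section 3.3 the converse results (A) and (C). The proofs are collected in Section 4. Appendix A provides a bound for the uniform empirical process.

## 2 Main results

We work on a standard atomless probability space. A *risk measure* is a law-invariant, convex, lower semicontinuous map $\rho:L^1\to(-\infty,\infty]$ with $\rho(0)<\infty$ that is decreasing and satisfies $\rho(X+m)=\rho(X)-m$ for $m\in\mathbb R$. Every law-invariant convex risk measure on $L^\infty$ has exactly one extension of this kind [FSv]. Let $\mathbb F$ be the set of distribution functions with finite mean, and write $\mathcal R_\rho(F_X):=\rho(X)$.

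Let $\mathcal G$ be the set of concave nondecreasing $g:[0,1]\to[0,1]$ with $g(0)=0$ and $g(1)=1$. A jump at $0$ is allowed, and $g'$ denotes the right derivative. By Helly's theorem, $\mathcal G$ is sequentially compact under pointwise convergence. For $g\in\mathcal G$, $s\in(0,1)$ and $u\in[0,1]$, concavity gives
$$s\le g(s),\qquad g'(s)\le \frac{g(s)}s,\qquad |g(u)-g(s)|\le \frac{g(s)}s\,|u-s|.\tag{2.1}$$
Put
$$\mathcal R_g(F):=\int_{-\infty}^0 g(F(x))\,dx-\int_0^\infty\big(1-g(F(x))\big)\,dx,\qquad \beta(g):=\sup_{X\in L^\infty}\{\mathcal R_g(F_X)-\rho(X)\}.$$
The choice $g(s)=\min(1,s/t)$ gives the Average Value at Risk $\mathrm{AV@R}_t$. The function $\beta$ is convex, and it is lower semicontinuous under pointwise convergence of sequences. Representation (1.1) holds on $\mathbb F$, with the supremum taken over $\mathcal G_\rho:=\{\beta<\infty\}$. For bounded positions this is [FS, Theorem 4.62] together with [JST], and it extends to $L^1$ by the uniqueness in [FSv].

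A *weight* is a continuous nonincreasing function $\phi:(0,1]\to[0,\infty)$ such that $\phi(0+)=\infty$, $\phi=0$ on $[1/2,1]$, and $w(t):=t\phi(t)$ is nondecreasing near $0$. The *standard weight* is
$$\phi_*(t):=2\sqrt{t^{-1}\log\log(1/t)}\quad\text{for }t<1/e,\qquad \phi_*(t):=0\quad\text{otherwise.}$$
For $h>0$ set $g^h(t):=g(t)(1-h\phi(t))^+$ and $g^h(0):=0$. This function is nondecreasing. Define $\mathcal R_g^h$ like $\mathcal R_g$, with $g^h$ in place of $g$, and define the *tapered functional*
$$\mathcal R_\rho^h(F):=\sup_{g\in\mathcal G_\rho}\{\mathcal R_g^h(F)-\beta(g)\}.$$
For an empirical distribution function we have
$$\mathcal R^h_g(\widehat F_n)=-X_{n:n}+\sum_{k=1}^{n-1}g(k/n)\,\big(1-h\phi(k/n)\big)^+(X_{k+1:n}-X_{k:n}).$$
Hence $T_n(\lambda)=\mathcal R_\rho^{\lambda/\sqrt n}(\widehat F_n)$ for the standard weight.

From now on let $F_0\in\mathbb F$ satisfy $\mathcal R_\rho(F_0)<\infty$. We write
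$$I:=\{0<F_0<1\},\qquad I_t^-:=\{0<F_0\le t\},\qquad I_t^+:=\{t<F_0<1\}.$$
Integrals over these sets are taken with respect to Lebesgue measure.

**Assumption 2.1.** Let $\phi$ be a weight.

(a) The set $\mathcal G_0$ of all optimal $g\in\mathcal G_\rho$ with $b(g):=\int_I g(F_0)\phi(F_0)<\infty$ is nonempty.

(b) Every $g\in\mathcal G_0$ is differentiable at $F_0(x)$ for Lebesgue almost all $x\in I$.

The next definition adapts the directions used for quasi-Hadamard differentiability in [BZ, KSZ].

**Definition 2.2.** A triplet $(v,(v_n),(h_n))$ with $0<h_n\to0$ is *admissible* if the following conditions hold.

(i) $F_n:=F_0+h_nv_n$ belongs to $\mathbb F$, and $v_n$ vanishes outside $I$.

(ii) $v$ is bounded, $\int_0^\infty|v|<\infty$, and $\|v_n-v\|_\infty+\int_0^\infty|v_n-v|\to0$.

(iii) There is $t_0>0$ such that $|v_n|\le\frac9{10}w(F_0)$ on $I_{t_0}^-$ for all large $n$.

We write $L_g(v):=\int_I g'(F_0)\,v$.

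**Theorem 2.3.** *Let $\rho$ be any risk measure, let $\lambda\ge1$, and let $(v,(v_n),(h_n))$ be admissible. Under Assumption 2.1(a), the sequence*
$$D_n:=\frac{\mathcal R_\rho^{\lambda h_n}(F_0+h_nv_n)-\mathcal R_\rho(F_0)}{h_n}$$
*is bounded. If Assumption 2.1(b) holds as well, then*
$$\lim_{n\to\infty}D_n=\dot{\mathcal R}_\lambda(v):=\max_{g\in\mathcal G_0}\{L_g(v)-\lambda b(g)\}.$$

We prove this in Section 4.2. If $L_g(v)$ is the same for all $g\in\mathcal G_0$, the limit is affine in $\lambda$. The extrapolation (1.2) then removes the effect of tapering to first order.

### 2.1 Illustration of Assumption 2.1

Condition (b) holds for every $\rho$ if the support of $F_0$ is an interval. Indeed, $F_0$ is then injective on $I$, and a concave function has at most countably many kinks. Atoms and singular parts are allowed.

Condition (a) can be read off from the influence function. Let $Q$ be the left-continuous quantile function of $F_0$, let $x_0:=Q(1/2)$, and put
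$$\psi_g(x):=\int_x^{x_0}g'(F_0(y))\,\mathbf 1_I(y)\,dy .$$
Up to centering, this is the influence function of $\mathcal R_g$. It is finite and continuous on $\{F_0>0\}$.

We say that $F_0$ has a *regular loss tail* if $F_0>0$ everywhere and, near $0$, $Q$ has a continuous derivative $q>0$ that varies regularly at $0$ with some index $\le-1$. This von Mises type condition covers normal, exponential, gamma, Weibull, lognormal, Student and Pareto losses.

**Proposition 2.4.** *Let $X\sim F_0$ have a regular loss tail. If some optimal $g$ satisfies $\mathbb E[\psi_g(X)^2\log^\gamma(2+|\psi_g(X)|)]<\infty$ with $\gamma>1$, then Assumption 2.1(a) holds for the standard weight.*

The proof is given in Section 4.3.

**Example 2.5.** Let $\rho(X)=-\mathbb EX+a\|(X-\mathbb EX)^-\|_p$ with $0<a\le1$ and $p>1$, and let $X$ be normal. By Hölder's inequality, an optimal $g$ is given by
$$g'(F_0(X))=1+a(Z-\mathbb EZ),\qquad Z:=\big((X-\mathbb EX)^-/\|(X-\mathbb EX)^-\|_p\big)^{p-1}.$$
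Thus $\psi_g(x)=O(1+|x|^p)$, and Assumption 2.1 holds for every $p$. In contrast, Assumption 2.3(b) and Example 3.3 of [KSZ] together require $\int_{-\infty}^0F_0^{1/p-1/2}\mathbf 1_I<\infty$. For $p\ge2$ this fails for every unbounded loss. (This particular $\rho$ can also be treated through its special structure [DPR].) ◇

**Example 2.6.** Let $F_0(x)=|x|^{-\alpha}$ for $x\le-1$, where $\alpha>2$. Then $\mathrm{AV@R}_t(X)=\kappa t^{-1/\alpha}$ with $\kappa:=\alpha/(\alpha-1)$. Consider the adjusted expected shortfall [BMW] with benchmark $2X$,
$$\rho(Y):=\sup_{0<t\le1}\{\mathrm{AV@R}_t(Y)-2\kappa t^{-1/\alpha}\}.$$
We have $\rho(X)=-\kappa$ and $\rho(2X)=0$, and $g(t)=t$ is optimal. Any optimal $g$ satisfies $\mathcal R_g(F_0)-\beta(g)=-\kappa$ and $2\mathcal R_g(F_0)-\beta(g)\le0$. Hence $\mathcal R_g(F_0)\le\kappa$, which forces $g(t)=t$. So Assumption 2.1 holds for $\phi_*$, and Theorem 3.1 below gives $\sqrt n(T_n-\rho(X))\to N(0,\operatorname{Var}X)$ in law.

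The plug-in estimator, however, is at least $-X_{1:n}-2\kappa n^{1/\alpha}$. This quantity exceeds $n^{1/\alpha}$ with probability tending to $1-\exp(-(1+2\kappa)^{-\alpha})>0$. The plug-in estimator is therefore not even bounded in probability. ◇

## 3 Application to statistical inference

Let $X,X_1,X_2,\dots$ be i.i.d. with distribution function $F_0$. Unless stated otherwise, $\phi=\phi_*$. Throughout this section we assume that the gains satisfy
$$\int_0^\infty\sqrt{1-F_0(x)}\,dx<\infty.\tag{3.1}$$
This holds if $X^+$ has a moment of some order greater than $2$.

### 3.1 Asymptotic distribution and efficiency

Let $\mathcal A$ be the space of bounded measurable functions $a$ with $\mathbb E a(X)=0$ that vanish on $\{F_0\le t\}$ for some $t>0$. It is dense among the centered functions in $L^2(F_0)$. We call $\mathcal R_\rho$ *pathwise differentiable* at $F_0$ if, for each $a\in\mathcal A$, its value at the law $(1+\varepsilon a)\,dF_0$ is differentiable in $\varepsilon$ at $0$. This is weaker than the differentiability under which the nonparametric efficiency bound is usually defined [V, Section 25.3].

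**Theorem 3.1.** *Let $\rho$ be any risk measure.*

*(i) Under Assumption 2.1(a), the sequence $\sqrt n(T_n-\mathcal R_\rho(F_0))$ is tight.*

*(ii) Under Assumption 2.1, it converges in law to $2\dot{\mathcal R}_1(B^\circ)-\dot{\mathcal R}_2(B^\circ)$, where $B^\circ$ is an $F_0$-Brownian bridge.*

*(iii) Suppose in addition that $\mathcal G_0$ is a singleton, or that $\mathcal R_\rho$ is pathwise differentiable at $F_0$. Then for every $g\in\mathcal G_0$,*
$$\sqrt n\big(T_n-\mathcal R_\rho(F_0)\big)=\frac1{\sqrt n}\sum_{i=1}^n\big(\psi_g(X_i)-\mathbb E\psi_g(X)\big)+o_{\mathbb P}(1),\tag{3.2}$$
*and the limit law is $N(0,\operatorname{Var}\psi_g(X))$. In the pathwise differentiable case, $T_n$ is regular along these paths and asymptotically efficient.*

The proof is given in Section 4.4. If Assumption 2.1(b) fails, as it may for lattice distributions, we claim only the rate in (i).

**Remark 3.2** (Weakly dependent data). Theorem 2.3 is deterministic, so it applies to other sampling schemes. Let $(X_i)$ be stationary and strongly mixing with coefficients $O(n^{-\vartheta})$, where $\vartheta>1+\sqrt2$, and let $F_0$ be continuous. Choose $0<\nu<\nu'<(1-1/\vartheta)/2$ and assume $\int_0^\infty(1-F_0)^\nu<\infty$. By [SY, Theorem 2.2], the empirical process of the $F_0(X_i)$, divided by $(t(1-t))^{\nu'}$, converges weakly to a continuous Gaussian process. An almost sure representation then gives admissible triplets for $\phi(t)=(t^{\nu-1}-2^{1-\nu})^+$. With this weight in $T_n$ and in Assumption 2.1, parts (i) and (ii) remain valid, with $B^\circ$ replaced by the corresponding Gaussian limit. ◇

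### 3.2 Confidence intervals without differentiability

In general the limit in Theorem 3.1(ii) is not normal, and for nonlinear derivatives the standard bootstrap typically fails [FSa]. Nevertheless there is an asymptotic pivot.

Fix $K\ge2$. Form $K+1$ disjoint batches of size $m=\lfloor n/(K+1)\rfloor$, with empirical distribution functions $\widehat F^{(0)},\dots,\widehat F^{(K)}$, and put $h=m^{-1/2}$. From batch $0$, choose $\hat g\in\mathcal G_\rho$ that maximizes $\mathcal R_g^h(\widehat F^{(0)})-\beta(g)$ up to an error $1/m$. The objective is continuous in the data, so $\hat g$ can be chosen measurably from a countable set. Put
$$Y_k:=2\mathcal R_{\hat g}^h(\widehat F^{(k)})-\mathcal R_{\hat g}^{2h}(\widehat F^{(k)})-\beta(\hat g),\qquad k=1,\dots,K.$$
Let $\bar Y$ and $s_Y^2$ be the sample mean and the unbiased sample variance of the $Y_k$.

**Theorem 3.3.** *Let $\rho$ be any risk measure and let Assumption 2.1 hold. Suppose that $\operatorname{Var}\psi_g(X)>0$ for all $g\in\mathcal G_0$, which is automatic if the loss is unbounded. Then*
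$$\sqrt K\,\frac{\bar Y-\mathcal R_\rho(F_0)}{s_Y}$$
*converges in law to Student's distribution with $K-1$ degrees of freedom.*

The proof is given in Section 4.5. It shows that the resulting intervals have length of order $n^{-1/2}$. In the setting of Theorem 3.1(iii), their asymptotic length tends to that of the normal interval based on (3.2) as $K\to\infty$.

### 3.3 Lower bounds for arbitrary estimators

Let $\mathcal U_n$ be the set of distribution functions $F\le F_0$ that have a density $dF/dF_0\le2$ with
$$\chi^2(F,F_0):=\int(dF/dF_0-1)^2\,dF_0\le1/n.$$
These alternatives are less risky than $F_0$, so they cannot hide a heavier loss tail. We call $\mathcal R_\rho$ *locally root-$n$ estimable* at $F_0$ if there are estimators $S_n$ such that, for every sequence $F_n\in\mathcal U_n$, the variables $\sqrt n(S_n-\mathcal R_\rho(F_n))$ are tight under sampling from $F_n$.

**Theorem 3.4.** *Let $\rho$ be any risk measure.*

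*(i) Under Assumption 2.1(a), $\mathcal R_\rho$ is locally root-$n$ estimable at $F_0$, with $S_n=T_n$.*

*(ii) If $F_0$ has a regular loss tail and $\mathcal R_\rho$ is locally root-$n$ estimable at $F_0$, then there is an optimal $g$ with $\mathbb E[\psi_g(X)^2]<\infty$.*

Together with Proposition 2.4, this gives (A) and (B). For particular risk measures such as $\mathrm{AV@R}_t$, finite variance is enough. The next theorem shows that in general neither the exponent in Proposition 2.4 nor the order of the standard weight can be lowered, whatever estimator is used.

**Theorem 3.5.** *Fix one of the following two properties of a pair $(F,g)$, where $\psi_g$ is formed at $F$:*

*(i) $\int\psi_g^2\log(2+|\psi_g|)\,dF<\infty$;*

*(ii) $\int g(F)\phi(F)\,dx<\infty$, for a given weight $\phi$ with $\phi(t)=o(\phi_*(t))$ as $t\downarrow0$.*

*Then there are a coherent risk measure $\rho$, finite on $L^2$, and a set $\mathbb H$ of distribution functions on $(-\infty,0]$ such that the following holds. Every $F\in\mathbb H$ has a density between $e^x/2$ and $3e^x/2$, a regular loss tail, and an optimal $g$ with the chosen property. Yet for every sequence of estimators $S_n$ there is $F\in\mathbb H$ under which $\sqrt n(S_n-\mathcal R_\rho(F))$ is not tight.*

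The proofs are given in Sections 4.6 and 4.7.

## 4 Proofs

The letters $c,C$ denote positive constants that may change from line to line. For $g\in\mathcal G_\rho$ the number $\mathcal R_g(F_0)$ is finite. In particular, $g(0+)=0$ if $F_0>0$ everywhere. The *optimality gap*
$$\Delta(g):=\mathcal R_\rho(F_0)-\mathcal R_g(F_0)+\beta(g)\in[0,\infty)$$
is convex on $\mathcal G_\rho$, and it vanishes exactly at the optimal distortions.

### 4.1 Auxiliary lemmas

**Lemma 4.1.** *Let $g_n\in\mathcal G_\rho$ converge pointwise to $g$. If $\Delta(g_n)\to0$ and $\lim_{t\downarrow0}\limsup_n\int_{I_t^-}g_n(F_0)=0$, then $g$ is optimal.*

*Proof.* By Fatou's lemma, $\int_{I_t^-}g(F_0)\to0$ as $t\downarrow 0$. The set $I_t^+$ is bounded below, and on it $|g_n(F_0)-g(F_0)|\le1-F_0$, which is integrable. Hence $\mathcal R_{g_n}(F_0)\to\mathcal R_g(F_0)<\infty$. Lower semicontinuity gives $\beta(g)\le\liminf_n\beta(g_n)=\mathcal R_g(F_0)-\mathcal R_\rho(F_0)$. □

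Now fix $\lambda\ge1$ and an admissible triplet. Decrease $t_0$ so that $\phi(t_0)>0$ and $w$ is nondecreasing on $(0,2t_0]$. For $g\in\mathcal G$ define the following functions on $I$:
$$d_n(g):=\frac{g^{\lambda h_n}(F_n)-g(F_0)}{h_n},\qquad d(g):=g'(F_0)v-\lambda g(F_0)\phi(F_0),$$
$$p_n(g):=g(F_0)\min\{h_n^{-1},\phi(F_0)\}.$$
The next lemma says that in the loss tail the taper outweighs the perturbation, for all $g$ at once.

**Lemma 4.2.** *For all large $n$ and all $g\in\mathcal G$,*
$$-(1+2\lambda)\,p_n(g)\le d_n(g)\le-\tfrac1{10}\,p_n(g)\qquad\text{on }I_{t_0}^-.$$

*Proof.* Fix $x\in I_{t_0}^-$. Write $h=h_n$, $s=F_0(x)$, $u=F_n(x)$ and $z=h\phi(s)$. For large $n$, uniformly in $x$, we have $u\le2t_0$ and $|u-s|\le\frac9{10}zs$.

If $u\le s$, then $g^{\lambda h}(u)\le g^{\lambda h}(s)\le g(s)(1-z)^+$. If $u>s$, then $g(u)/u\le g(s)/s$ and $hw(u)\ge hw(s)=zs$, so that
$$g^{\lambda h}(u)=\frac{g(u)}u\big(u-\lambda hw(u)\big)^+\le g(s)(1-z/10)^+ .$$
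In both cases $g^{\lambda h}(u)-g(s)\le-\frac1{10}g(s)\min(1,z)$. This is the upper bound.

If $z\ge1/2$, the lower bound follows from $g^{\lambda h}(u)\ge0$. If $z<1/2$, put $u_0:=s(1-z)\le u$. Then $g(u_0)\ge(1-z)g(s)$ and $\phi(u_0)=w(u_0)/u_0\le2\phi(s)$. Therefore
$$g^{\lambda h}(u)\ge g^{\lambda h}(u_0)\ge g(s)(1-z)(1-2\lambda z)^+\ge g(s)\big(1-(1+2\lambda)z\big).\qquad\square$$

**Lemma 4.3.** *Fix $t\in(0,t_0]$. Then $\limsup_n\sup_{g\in\mathcal G}\int_{I_t^+}|d_n(g)|<\infty$. If $g_n\to g$ pointwise and $g$ is differentiable at $F_0(x)$ for almost all $x\in I$, then $\int_{I_t^+}d_n(g_n)\to\int_{I_t^+}d(g)$.*

*Proof.* For large $n$ we have $\|F_n-F_0\|_\infty\le t/2\le1/4$. On $I_t^+$,
$$d_n(g)=\frac{g(F_n)-g(F_0)}{h_n}-g(F_n)\min\{h_n^{-1},\lambda\phi(F_n)\}.$$
By (2.1) it follows that
$$|d_n(g)|\le|v_n|/t+\lambda\phi(t/2)\,\mathbf 1_{\{t<F_0\le3/4\}}.$$
The right-hand side converges in $L^1(I_t^+)$. This proves the first claim.

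For the second claim it now suffices to show convergence almost everywhere. Let $g$ be differentiable at $s=F_0(x)$, and let $\delta>0$ be small. For large $n$ with $v_n(x)\ne0$, the slope of $g_n$ between $s$ and $F_n(x)$ lies between $(g_n(s+\delta)-g_n(s))/\delta$ and $(g_n(s)-g_n(s-\delta))/\delta$. Letting $n\to\infty$ and then $\delta\downarrow0$ shows that the first term of $d_n(g_n)$ tends to $g'(s)v(x)$. The subtracted term tends to $\lambda g(s)\phi(s)$. □

### 4.2 Proof of Theorem 2.3

We have $D_n=\sup_{g\in\mathcal G_\rho}D_n(g)$, where
$$D_n(g):=\frac{\mathcal R_g^{\lambda h_n}(F_n)-\beta(g)-\mathcal R_\rho(F_0)}{h_n}=\int_Id_n(g)-\frac{\Delta(g)}{h_n}.$$

*Step 1.* By Lemma 4.2, for large $n$, all $g\in\mathcal G_\rho$ and all $t\le t_0$,
$$D_n(g)\le\int_{I_t^+}d_n(g)-\frac1{10}\int_{I_t^-}p_n(g)-\frac{\Delta(g)}{h_n}.\tag{4.1}$$
So $D_n$ is bounded above by Lemma 4.3. For $g\in\mathcal G_0$, the same two lemmas give $D_n\ge D_n(g)\ge-C-(1+2\lambda)b(g)$. This proves the first assertion. From now on we also assume (b).

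*Step 2.* Call a sequence $(g_n)$ in $\mathcal G_\rho$ *good* if it converges pointwise to some $g\in\mathcal G_0$ and satisfies
$$\Delta(g_n)=o(h_n),\qquad \lim_{t\downarrow0}\limsup_n\int_{I_t^-}p_n(g_n)=0.$$
This notion depends on $(h_n)$, but not on $(v_n)$ or $\lambda$. For $g\in\mathcal G_0$ the function $d(g)$ is integrable on $I$, because $|d(g)|\le(1+\lambda)g(F_0)\phi(F_0)$ on $I_{t_0}^-$. Lemmas 4.2 and 4.3 therefore show that every good sequence satisfies
$$D_n(g_n)\longrightarrow\int_Id(g)=L_g(v)-\lambda b(g).\tag{4.2}$$
Constant sequences in $\mathcal G_0$ are good. Hence
$$\liminf_nD_n\ge\sup_{g\in\mathcal G_0}\int_Id(g).\tag{4.3}$$

*Step 3.* We claim that if $D_n(g_n)\ge D_n-o(1)$, then every subsequence of $(g_n)$ has a good subsequence.

Pass to a subsequence with $g_n\to g$ pointwise. By (4.1) and the boundedness of $D_n$, we have $\Delta(g_n)=O(h_n)$ and $\int_{I_{t_0}^-}p_n(g_n)\le C$. Fatou's lemma gives $b(g)<\infty$. Since $\phi$ is nonincreasing, we also get
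$$\limsup_n\int_{I_t^-}g_n(F_0)\le C/\phi(t),\qquad t\le t_0.$$
So $g$ is optimal by Lemma 4.1, and thus $g\in\mathcal G_0$. In particular, Lemma 4.3 applies to $(g_n)$. Combining it with (4.1) and (4.3) yields
$$\limsup_n\Big(\frac1{10}\int_{I_t^-}p_n(g_n)+\frac{\Delta(g_n)}{h_n}\Big)\le\int_{I_t^+}d(g)-\int_Id(g).$$
The right-hand side tends to $0$ as $t\downarrow0$, which proves the claim.

By the claim and (4.2), every limit point of $(D_n)$ equals $\int_Id(g)$ for some $g\in\mathcal G_0$. Together with (4.3), this shows that $D_n$ converges to the supremum and that the supremum is attained. □

### 4.3 Proof of Proposition 2.4

Choose $t_1=e^{-k_1}$ so small that $q$ is defined and $w$ is nondecreasing on $(0,t_1]$. Put
$$\Psi(t):=\int_t^{t_1}g'(s)q(s)\,ds=\psi_g(Q(t))-\psi_g(Q(t_1)),\qquad t\le t_1,\tag{4.4}$$
and $m_k:=\Psi(e^{-k})$. The function $\phi_*q$ varies regularly with index at most $-3/2$. Karamata's theorem [BGT, Section 1.5] gives $\int_s^{t_1}\phi_*q\le Cw(s)q(s)$. Since $g(0+)=0$, Fubini's theorem yields
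$$\int_{I_{t_1}^-}g(F_0)\phi_*(F_0)=\int_0^{t_1}g\,\phi_*\,q\le C\int_0^{t_1}g'\,w\,q\le C\sum_{k>k_1}e^{-k/2}m_k\sqrt{\log k}.$$
The terms with $m_k\le e^{k/4}$ are summable. As $\Psi$ is nonincreasing, the moment condition implies $\sum_ke^{-k}m_k^2\log^\gamma(2+m_k)<\infty$. Over the remaining $k$ we thus have $\sum e^{-k}m_k^2k^\gamma<\infty$. Since $\sum_kk^{-\gamma}\log k<\infty$, the Cauchy–Schwarz inequality gives $b(g)<\infty$. □

### 4.4 Proof of Theorem 3.1

Put $h_n=n^{-1/2}$ and $v_n=\sqrt n(\widehat F_n-F_0)$.

*Step 1: a transfer principle.* By [SW, Theorem 3.1.1], uniform samples of all sizes and a Brownian bridge $\mathbb U$ can be defined on one space so that the uniform empirical processes satisfy $\|\mathbb U_n-\mathbb U\|_\infty\to0$ almost surely. We may take $v_n=\mathbb U_n\circ F_0$ and $v=B^\circ=\mathbb U\circ F_0$.

For each $x$, the $L^2$-norm of $v_n(x)-v(x)$ is at most $2\sqrt{1-F_0(x)}$. By uniform integrability, (3.1) and dominated convergence, $\mathbb E\int_0^\infty|v_n-v|\to0$. So every subsequence has a further subsequence along which Definition 2.2(ii) holds almost surely.

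Given $\delta>0$, Lemma A.1 provides $t_0$ such that the events
$$A_n:=\{|\mathbb U_n|\le\tfrac9{10}w\text{ on }(0,t_0]\}$$
have probability at least $1-\delta$ for all $n$. Almost surely, the triplet is admissible along those $n$ of the subsequence for which $A_n$ occurs, provided there are infinitely many. The latter happens with probability at least $1-\delta$.

Now let $Z_n$ be statistics that converge to a limit $Z(v)$ along admissible triplets of empirical processes. Since $\delta$ is arbitrary, $Z(v)$ is defined almost surely. Moreover, $\mathbf 1_{A_n}(Z_n-Z(v))\to0$ almost surely along the subsequence. It follows that $Z_n\to Z(v)$ in probability along the full sequence. In the same way, statistics that are bounded along admissible triplets are tight. Parts (i) and (ii) now follow from Theorem 2.3 with $\lambda=1$ and $\lambda=2$.

*Step 2: the linear term.* Let $g\in\mathcal G_0$. We have $\psi_g(X)=\int_Ig'(F_0(y))(\mathbf 1_{X\le y}-\mathbf 1_{x_0\le y})\,dy$. By Minkowski's inequality, (2.1), (3.1) and $b(g)<\infty$,
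$$\|\psi_g(X)\|_2\le\int_{I\cap(-\infty,x_0)}\frac{g(F_0)}{\sqrt{F_0}}+2\int_{x_0}^\infty\sqrt{1-F_0}<\infty.\tag{4.5}$$
Put $\bar\psi_g:=\psi_g-\mathbb E\psi_g(X)$. Fubini's theorem gives $L_g(v_n)=n^{-1/2}\sum_i\bar\psi_g(X_i)$. Along admissible triplets we have $L_g(v_n)\to L_g(v)$, because $g'(F_0)|v_n|\le g(F_0)\phi(F_0)$ on $I_{t_0}^-$ and $g'(F_0)\le1/t_0$ on $I_{t_0}^+$.

*Step 3: identification of the gradient.* Let $a\in\mathcal A$ and $v_a(x):=\int_{(-\infty,x]}a\,dF_0$. Then $v_a$ vanishes on some set $\{F_0\le t\}$, and $|v_a|\le\|a\|_\infty(1-F_0)$. By (2.1), Assumption 2.1(b) and dominated convergence, for $g\in\mathcal G_0$ the function
$$\varepsilon\mapsto\mathcal R_g(F_0+\varepsilon v_a)-\beta(g)$$
has derivative $L_g(v_a)=\mathbb E[\bar\psi_g(X)a(X)]$ at $0$. It lies below $\mathcal R_\rho(F_0+\varepsilon v_a)$ and touches it at $0$.

Under pathwise differentiability the two derivatives must agree. As $\mathcal A$ is dense, all $\bar\psi_g$ with $g\in\mathcal G_0$ then coincide $F_0$-almost surely, and they equal the efficient influence function. By continuity they coincide at every point of $\operatorname{supp}F_0\cap\{F_0>0\}$, a set of probability one.

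*Step 4.* In both cases of (iii), $L_g(v_n)$ is therefore the same for all $g\in\mathcal G_0$, and so is its limit $L_g(v)$. Hence $\dot{\mathcal R}_\lambda(v)=L_g(v)-\lambda\min_{\mathcal G_0}b$. It follows that $\sqrt n(T_n-\mathcal R_\rho(F_0))-L_g(v_n)\to0$ along admissible triplets of empirical processes. Step 1 gives (3.2). An estimator that is asymptotically linear in the efficient influence function is regular and efficient [V, Lemma 25.23]. □

### 4.5 Proof of Theorem 3.3

If the loss is unbounded, then $g(0+)=0$ for $g\in\mathcal G_0$, and so $g'>0$ near $0$. Thus $\psi_g$ is strictly decreasing near $-\infty$ and has positive variance.

Fix $z\in\mathbb R$ and let $H$ be the value of the Student distribution function at $z$. Let $H_m(g)$ be the probability that the statistic is at most $z$ when a fixed $g$ is used in place of $\hat g$. (Set the statistic to $0$ if $s_Y=0$.) Since the batches are independent, we have to show that $\mathbb EH_m(\hat g)\to H$.

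Let $(g_m)$ be a deterministic good sequence for $h_m=m^{-1/2}$, possibly indexed by a subsequence, with limit $g$. Apply (4.2) with $\lambda=1$ and $\lambda=2$, and then the transfer principle. The terms $b(g)$ cancel, so the variables $\sqrt m(Y_k-\mathcal R_\rho(F_0))$ formed with $g_m$ converge in law to $N(0,\operatorname{Var}\psi_g(X))$. They are independent, and the limiting variance is positive. Hence $H_m(g_m)\to H$, whatever the limit $g$ is.

Now let batch $0$ run through an admissible triplet. Then $D_m(\hat g)\ge D_m-m^{-1/2}$ for $\lambda=1$. By Step 3 of Section 4.2, every subsequence of the $\hat g$ has a good subsequence. Therefore $H_m(\hat g)\to H$ along the triplet. By the transfer principle this convergence holds in probability, and we may take expectations. □

### 4.6 Proof of Theorem 3.4

For $F\in\mathcal U_n$, the likelihood ratio of $n$ observations has second moment at most $(1+1/n)^n\le e$. So $\mathbb P_F(E)\le(e\,\mathbb P_{F_0}(E))^{1/2}$ for every event $E$. Tightness under $F_0$ thus implies tightness under any sequence $F_n\in\mathcal U_n$.

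(i) For $F\in\mathcal U_n$, the Cauchy–Schwarz inequality gives $|F-F_0|\le\sqrt{F_0(1-F_0)/n}$. For $g\in\mathcal G_0$ we obtain from (2.1)
$$0\le\mathcal R_\rho(F_0)-\mathcal R_\rho(F)\le\mathcal R_g(F_0)-\mathcal R_g(F)\le\frac1{\sqrt n}\int_Ig(F_0)\sqrt{\frac{1-F_0}{F_0}}.$$
The integral is finite as in (4.5). Now apply Theorem 3.1(i).

(ii) *Step 1.* For every sequence $F_n\in\mathcal U_n$, both $\sqrt n(S_n-\mathcal R_\rho(F_0))$ and $\sqrt n(S_n-\mathcal R_\rho(F_n))$ are tight under $F_n$. Their difference is deterministic, hence bounded. As the sequence is arbitrary, for large $n$ we have
$$\sup_{F\in\mathcal U_n}\big(\mathcal R_\rho(F_0)-\mathcal R_\rho(F)\big)\le Ch,\qquad h:=\frac1{8\sqrt n}.\tag{4.6}$$
By the uniform convergence theorem and Potter's bounds [BGT, Section 1.5], there is $t_1\le1/8$ such that for $s\le t_1$,
$$q(y)\ge c\,q(s)\quad(s\le y\le2s),\qquad q(y)\le2(s/y)^{7/8}q(s)\quad(s\le y\le t_1).\tag{4.7}$$

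*Step 2: a convex family of alternatives.* Let $U_h$ be the convex set of functions $u(t)=\int_0^t\dot u$ on $[0,1]$ with $0\le\dot u\le1/h$ and $\|\dot u\|_2\le1$. For $u\in U_h$ put
$$\Gamma(t):=t+(1-t)\big(h^2+ht^{3/4}+hu(t)\big).$$
Then $\Gamma$ maps $[0,1]$ onto $[h^2,1]$, and $\Gamma(t)\ge t$, $\Gamma'\ge1/2$ and $\|\Gamma'-1\|_2\le5.1h$. The image of the uniform law under $\Gamma$ has density at most $2$. Its $\chi^2$-divergence from the uniform law is
$$h^2+\int_0^1\frac{(\Gamma'-1)^2}{\Gamma'}\le64h^2=\frac1n.$$
Both bounds persist when the two laws are mapped by $Q$. So the distribution with quantile function $Q\circ\Gamma$ lies in $\mathcal U_n$. Every $g\in\mathcal G_\rho$ is continuous, so $\mathcal R_g$ is minus the integral of the quantile function against $g'$. Thus (4.6) gives
$$\inf_{g\in\mathcal G_\rho}\Big\{\Delta(g)+\int_0^1(Q\circ\Gamma-Q)\,g'\Big\}\le Ch.$$
For $s\le t_1$, the difference $Q(\Gamma(s))-Q(s)$ is at least
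$$r_h(s):=Q\big(s+(h^2+hs^{3/4})/2\big)-Q(s).$$
By (4.7) and $hu(s)\le s$, it is also at least $c\,hu(s)q(s)$. Hence there is $C_1$ such that, for all large $n$ and all $u\in U_h$,
$$\inf_{g\in\mathcal G_\rho}\Phi_h(g,u)\le C_1,\qquad\Phi_h(g,u):=\frac{\Delta(g)}h+\frac1h\int_0^{t_1}r_h\,g'+\int_0^{t_1}u\,q\,g'.\tag{4.8}$$

*Step 3: one distortion for many alternatives.* Let $\dot u_1,\dot u_2,\dots$ be bounded nonnegative functions that form a dense subset of the positive part of the unit ball of $L^2(0,1)$. Choose values $h_m\to0$ of $h$ such that $u_1,\dots,u_m\in U_{h_m}$. The function $\Phi_h$ is real-valued, convex in $g$ and affine in $u$. So the set of $y\in\mathbb R^m$ that dominate $(\Phi_{h_m}(g,u_i))_{i\le m}$ for some $g$ is convex.

If this set missed $(-\infty,C_1+1)^m$, a separating hyperplane would give a convex combination of the $u_i$ that violates (4.8). Hence there is $g_m\in\mathcal G_\rho$ with
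$$\Phi_{h_m}(g_m,u_i)\le C_1+1,\qquad i=1,\dots,m.\tag{4.9}$$
In particular $\Delta(g_m)\to0$. Passing to a subsequence, we may assume that $g_m\to g$ pointwise.

*Step 4: the limit is optimal.* We claim that for $h^2\le t\le t_1$ and $s\le t$,
$$Q(t)-Q(s)\le C\,(t^{1/4}+h^{3/4})\,r_h(s)/h.\tag{4.10}$$
By (4.7) we have $Q(t)-Q(s)\le16\,t^{1/8}s^{7/8}q(s)$. Put $s_0:=h^2/4$. If $s\ge s_0$, then $hs^{3/4}/2\le s$, so $r_h(s)\ge c\,hs^{3/4}q(s)$ and (4.10) follows. If $s<s_0$, then
$$r_h(s)\ge Q(2s_0)-Q(s)\ge Q(s_0)-Q(s)+c\,s_0q(s_0),$$
whereas $Q(t)-Q(s)\le Q(s_0)-Q(s)+16s_0^{7/8}q(s_0)$. So $Q(t)-Q(s)\le Ch^{-1/4}r_h(s)$, which again gives (4.10).

By (4.9) and (4.10), for large $m$,
$$\int_{I_t^-}g_m(F_0)=\int_0^t\big(Q(t)-Q(s)\big)g_m'(s)\,ds\le C\,(t^{1/4}+h_m^{3/4}).$$
Lemma 4.1 shows that $g$ is optimal.

*Step 5.* By concavity, $g_m'\to g'$ almost everywhere. With $\Psi$ as in (4.4), Fatou's lemma and (4.9) give
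$$\int_0^{t_1}\dot u_i\,\Psi=\int_0^{t_1}u_i\,q\,g'\le C_1+1\qquad\text{for all }i.$$
Hence $\Psi\in L^2(0,t_1)$. Finally, $\psi_g$ is Lipschitz on $[Q(t_1),\infty)$, and $X^+\in L^2$ by (3.1). So $\psi_g(X)\in L^2$. □

### 4.7 Proof of Theorem 3.5

*Step 1: a family on which the risk is a support function.* Fix an odd $C^1$ function $\zeta$ supported in $[-1/2,1/2]$, with $|\zeta'|\le1$ and $\mu:=\int_0^{1/2}\zeta>0$. Consider sequences $\theta=(\theta_k)_{k\ge0}$ that vanish for $k<16$ and satisfy $|\theta_k|e^{k/2}\le1/4$ and $\theta_ke^{k/2}\to0$. Put
$$F_\theta(-y):=e^{-y}+\sum_k\theta_ke^{-k/2}\zeta(y-k),\qquad y\ge0.$$
For $|y-k|\le1/2$, the ratio of the density of $F_\theta$ at $-y$ to $e^{-y}$ differs from $1$ by at most $2|\theta_k|e^{k/2}$. So $F_\theta$ satisfies the stated density bounds, and its loss tail is regular with $q(t)\sim1/t$. The bumps have disjoint supports, so with the Euclidean norm $|\cdot|$,
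$$\chi^2(F_\theta,F_{\theta'})\le2\sum_k(\theta_k-\theta'_k)^2e^{-k}\int_{k-1/2}^{k+1/2}e^y\,dy\le4|\theta-\theta'|^2.\tag{4.11}$$

Let $g_{[k]}(t):=\min(1,e^kt)$. Since $F_\theta(-k)=e^{-k}$ and $\zeta$ is odd,
$$\mathcal R_{g_{[k]}}(F_\theta)=k+e^k\int_k^\infty F_\theta(-y)\,dy=k+1+\mu\theta_ke^{k/2},\qquad k\ge0.$$
For $a=(a_k)_{k\ge16}$ with entries in $[0,1]$, define
$$g_a:=\tfrac12(g_{[0]}+g_{[1]})+\sum_{k\ge16}a_ke^{-k/2}\big(g_{[k]}-k\,g_{[1]}+(k-1)g_{[0]}\big).$$
As $\sum_{k\ge16}ke^{-k/2}<1/2$, this is a convex combination of the $g_{[k]}$. Moreover, $\mathcal R_{g_a}(F_\theta)=\frac32+\mu\langle a,\theta\rangle$.

For a nonempty set $A$ of such sequences, $\mathcal R_\rho:=\sup_{a\in A}\mathcal R_{g_a}$ defines a coherent risk measure with $\beta(g_a)=0$ for $a\in A$. It satisfies
$$\mathcal R_\rho(F_\theta)=\tfrac32+\mu\sup_{a\in A}\langle a,\theta\rangle.\tag{4.12}$$
We also have
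$$g_a'\le e+\sum_ka_ke^{k/2}\mathbf 1_{(0,e^{-k})}.\tag{4.13}$$
The sum has squared $L^2$-norm $\sum_{k,l}a_ka_le^{-|k-l|/2}\le C|a|^2$. So $\rho$ is finite on $L^2$ whenever $A$ is bounded in $\ell^2$.

*Step 2: blocks.* For $i\ge24$, let block $i$ consist of the $d_i:=2^i$ indices $2^i\le k<2^{i+1}$. We define a finite set $\mathcal T_i$ of vectors on this block and a number $r_i$.

- In case (i), $\mathcal T_i$ consists of all $\tau$ with entries $\pm1/14$ and $\tau_{2l+1}=-\tau_{2l}$, and $r_i:=d_i/48$.
- In case (ii), $\mathcal T_i$ consists of the coordinate vectors multiplied by $\frac14\sqrt{\log d_i}$, and $r_i:=\frac13\log d_i$.

Put $a(\tau):=\tau^+/|\tau^+|^2$. Its nonzero entries equal $28/d_i$ in case (i) and $4/\sqrt{\log d_i}$ in case (ii), so they are at most $1$. For all $\tau,\tau'\in\mathcal T_i$,
$$4|\tau|^2\le r_i,\qquad |\langle a(\tau'),\tau\rangle|\le\langle a(\tau),\tau\rangle=1.$$
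If $\tau$ and $\tau'$ are independent and uniform on $\mathcal T_i$, then
$$\mathbb P\big(\langle a(\tau'),\tau\rangle>1/2\big)\le e^{-3r_i}.\tag{4.14}$$
In case (i) this is Hoeffding's inequality for an average of $d_i/2$ random signs. In case (ii) the probability is $1/d_i$.

We now choose disjoint finite sets $N_1,N_2,\dots$ of block numbers and factors $\eta_i\in(0,1]$ such that $W_j:=\sum_{i\in N_j}\eta_i\ge j$. Given nonempty lists $\mathcal C_i$ of elements of $\mathcal T_i$, to be fixed in Step 3, let $A$ be the set of sequences that equal $\eta_ia(\tau)$ for some $\tau\in\mathcal C_i$ on each block $i\in\bigcup_jN_j$, and vanish elsewhere. The choices below ensure that $A$ is bounded in $\ell^2$ and that every pair $(F_\theta,g_a)$ with $a\in A$ has the required property.

In case (i), take $\eta_i=1/i$ and any sets $N_j$ with $W_j\ge j$. Then $\sum_kka_k^2\le784\sum_ii^{-2}$ on $A$. By (4.13),
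$$|\psi_{g_a}(-y)|\le e(1+y)+\sum_ka_ke^{k/2}(y-k)^+ .$$
In particular, $\log(2+|\psi_{g_a}(-y)|)\le C(1+y)$. Put $G(z):=z\sqrt{1+z}\,e^{-z/2}$ for $z>0$ and $G(z):=0$ otherwise. Since $1+y\le(1+k)(1+y-k)$ for $y\ge k$,
$$\int_0^\infty(1+y)e^{-y}\Big(\sum_ka_ke^{k/2}(y-k)^+\Big)^2dy\le\int_0^\infty\Big(\sum_ka_k\sqrt{1+k}\,G(y-k)\Big)^2dy\le C\sum_kka_k^2 .$$
The last step is the Cauchy–Schwarz inequality, using that $G$ is integrable and $\sum_kG(y-k)$ is bounded. This gives property (i).

In case (ii), take $\eta_i=1$. The bounds $e^{-y}/2\le F_\theta(-y)\le3e^{-y}/2$ give
$$e^{-k/2}\int g_{[k]}(F_\theta)\phi(F_\theta)\,dx\le c_k:=\frac32\int_0^\infty e^{-|y-k|/2}\,e^{-y/2}\phi(e^{-y}/2)\,dy .$$
As $\phi=o(\phi_*)$, we have $c_k=o(\sqrt{\log k})$. So we can let $N_j$ consist of $j$ block numbers so large that
$$\sum_{i\in N_j}\ \max_{2^i\le k<2^{i+1}}\frac{1+c_k}{\sqrt{\log d_i}}\le2^{-j}.$$
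Then $\sum_ka_k(1+c_k)\le4$ on $A$. This gives property (ii) and boundedness in $\ell^2$.

*Step 3: random lists and a prior.* Choose $n_1<n_2<\dots$ so large that $|\tau_k|e^{k/2}\le2^{-j-1}\sqrt{n_j}$ for all $i\in N_j$, $\tau\in\mathcal T_i$ and all $k$. Let $\mathbb H$ consist of all $F_\theta$ such that $\theta$ equals $\tau^{(i)}/\sqrt{n_j}$ with some $\tau^{(i)}\in\mathcal T_i$ on each block $i\in N_j$, and vanishes elsewhere. For these $\theta$ the supremum in (4.12) is attained, so some $g_a$ is optimal, and
$$\mathcal R_\rho(F_\theta)=\frac32+\mu\sum_j\frac{V_j}{\sqrt{n_j}},\qquad V_j:=\sum_{i\in N_j}\eta_i\max_{\tau\in\mathcal C_i}\langle a(\tau),\tau^{(i)}\rangle .\tag{4.15}$$

Let the lists $\mathcal C_i$ be independent, each made of $M_i:=\lceil e^{2r_i}\rceil$ independent uniform draws from $\mathcal T_i$. Given the lists, define a prior on $\mathbb H$ as follows. Toss independent fair coins $\varepsilon_j\in\{0,1\}$. For $i\in N_j$, draw the $\tau^{(i)}$ independently and uniformly, from $\mathcal T_i$ if $\varepsilon_j=0$ and from $\mathcal C_i$ if $\varepsilon_j=1$.

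If $\varepsilon_j=1$, then $V_j=W_j$. Let $\pi_j$ be the probability that $V_j>W_j/2$, given the lists and $\varepsilon_j=0$. By (4.14) and a union bound, its mean over the lists satisfies $\mathbb E\pi_j\le2\sum_{i\in N_j}e^{-r_i}$.

Let $Z_j$ consist of $(\tau^{(i)})_{i\notin N_j}$ and a sample of size $n_j$ from $F_\theta$. Let $\delta_j$ be the total variation distance between the laws of $Z_j$ under $\varepsilon_j=0$ and under $\varepsilon_j=1$, given the lists. We claim that
$$\mathbb E\delta_j\le\sum_{i\in N_j}e^{-r_i/2}.\tag{4.16}$$

To see this, switch the blocks $i\in N_j$ from $\mathcal T_i$ to $\mathcal C_i$ one at a time. When switching block $i$, condition on the vectors in all other blocks. Their law does not involve $\mathcal C_i$. Let $P$ be the law of the sample when block $i$ is set to zero, and let $\ell_\tau$ be the likelihood ratio with respect to $P$ when $\tau^{(i)}=\tau$. By (4.11),
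$$\int\ell_\tau^2\,dP\le(1+r_i/n_j)^{n_j}\le e^{r_i}.$$
The entries of $\mathcal C_i$ are independent and uniform, so
$$\mathbb E\int\Big(\frac1{M_i}\sum_{\tau\in\mathcal C_i}\ell_\tau-\frac1{|\mathcal T_i|}\sum_{\tau\in\mathcal T_i}\ell_\tau\Big)^2dP\le\frac{e^{r_i}}{M_i}\le e^{-r_i}.$$
The switch therefore costs at most $e^{-r_i/2}$ in mean total variation. The triangle inequality gives (4.16).

Since $r_i\ge\frac13 i\log2$, we obtain $\sum_j\mathbb E(\pi_j+\delta_j)<\infty$. We can thus fix lists for which $\pi_j+\delta_j\to0$. This determines $\rho$, without reference to any estimator.

*Step 4.* Let $(S_n)$ be any sequence of estimators, and consider the events
$$E_j:=\big\{\sqrt{n_j}\,|S_{n_j}-\mathcal R_\rho(F_\theta)|\ge\mu W_j/4\big\}.$$
Let $R_j$ be the right-hand side of (4.15) without its $j$-th summand. It is a function of $Z_j$. Guess $\varepsilon_j=1$ if $\sqrt{n_j}(S_{n_j}-R_j)>3\mu W_j/4$, and guess $\varepsilon_j=0$ otherwise. This guess is correct unless $E_j$ occurs, or $\varepsilon_j=0$ and $V_j>W_j/2$.

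Any guess based on $Z_j$ errs with probability at least $(1-\delta_j)/2$. Hence the prior mean of $\mathbb P_\theta(E_j)$ is at least $1/2-o(1)$. By the reverse Fatou lemma, some $F_\theta\in\mathbb H$ satisfies $\limsup_j\mathbb P_\theta(E_j)\ge1/2$. As $W_j\to\infty$, the normalized errors are not tight under this distribution. □

## Appendix A. A tail bound for the uniform empirical process

Let $G_n$ be the empirical distribution function of $n$ independent uniform variables, and let $\mathbb U_n(t):=\sqrt n(G_n(t)-t)$. Results of the following type are classical [CCHM]. We include a proof because we use the constant.

**Lemma A.1.** *With $L(t):=\log\log(1/t)$,*
$$\lim_{t_0\downarrow0}\ \sup_n\ \mathbb P\Big(|\mathbb U_n(t)|>\tfrac95\sqrt{tL(t)}\ \text{ for some }t\in(0,t_0]\Big)=0.$$

*Proof.* The process $G_n(t)/t$ is a reverse martingale [SW, Section 3.6]. Doob's inequality and Bernstein's bound on the binomial moment generating function give
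$$\mathbb P\Big(\sup_{t\ge s}\Big|\frac{G_n(t)}t-1\Big|\ge y\Big)\le2\exp\Big(-\frac{nsy^2}{2+2y/3}\Big)\le2\exp\Big(-\frac38\,ns\min(y^2,y)\Big).$$
Fix $\delta\in(0,1)$. Put $s_k:=(5/6)^k$, and take $t_0=s_{k_0}$ with $L(t_0)\ge1$. With probability at least $1-\delta$, no observation is smaller than $\delta/n$. In that case $|\mathbb U_n(t)|=\sqrt n\,t\le\sqrt t$ for $t<\delta/n$, so no violation occurs there.

The remaining $t\le t_0$ are covered by the intervals $[s_{k+1},s_k]$ with $k\ge k_0$ and $ns_k\ge\delta$. On such an interval, apply the maximal inequality with $s=s_{k+1}$ and $y=\frac95\sqrt{L(s_k)/(ns_k)}$. A violation has probability at most
$$2e^{-1.01L(s_k)}+2e^{-\frac12\sqrt{ns_kL(s_k)}}.$$
The total probability is therefore at most
$$\delta+2\sum_{k\ge k_0}\big(k\log\tfrac65\big)^{-1.01}+2\sum_{l\ge0}\exp\Big(-\tfrac12\sqrt{\delta\,(6/5)^lL(t_0)}\Big).$$
This bound does not depend on $n$, and it tends to $\delta$ as $k_0\to\infty$. □
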